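# Three-Gap Laws and Chaos in the Spike-Train Response of a Pair of Hodgkin–Huxley Neurons with Strong, Time-Delayed Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically a pair of Hodgkin–Huxley (HH) neurons with delayed excitatory synapses of large amplitude $A$, driven by $M$ equally spaced impulses. Under an arithmetic condition on the delay and the input period, the output interspike intervals (ISIs) lie within $O(A^{-1/2})$ of at most three explicit values. The laws for transient and sequential inputs are dual to each other. On another open set of delays and periods, every transient input gives a constant asymptotic ISI, while the sequential input drives the pair from rest into persistent chaos. We give an explicit positive lower bound for the Lyapunov exponent and the entropy. The proofs use one condition on a single trajectory of an isolated neuron. We prove this condition for the classical HH kinetics with fast synapses and a hyperpolarizing dc current.

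## 1. Introduction

A recurrent loop with a conduction delay can sustain many firing patterns [1]. Hasegawa [2] simulated two excitable HH neurons [3] in such a loop, under transient and sequential spike trains. He found that the output ISIs depend intricately on the delay and the coupling. For transient inputs he listed candidate ISIs, which are integer combinations of the input period and the loop time. For sequential inputs he found a response that might be chaotic, but he could not establish this.

Later analytical work has mainly treated undriven loops and simpler units. Laing and Krauskopf [4] classified the periodic solutions of delay-coupled theta neurons. Klinshov *et al.* [5] explained jittering in phase oscillators with delayed feedback. For a single HH neuron, the evidence for chaos given by Guckenheimer and Oliva [6] and by Lin [7] is numerical. We know of no proof of chaos, and no derived ISI distribution, for the driven HH pair.

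Here we obtain both for strong synapses, using the full HH equations. Several ideas come from earlier work. Nomura and Glass [8] described a periodically stimulated reentrant wave by a map of its phase. Glass, Goldberger and Bélair [9] found a three-value rule of arithmetic origin for two competing cardiac pacemakers. Chaos in discontinuous circle maps was analyzed by Keener [10], and the square-root singularity at a tangential crossing by Nordmark [11].

Section 2 gives the model and the response of one neuron to a strong pulse. Transient inputs are treated in §3.1 and sequential inputs in §3.2. Section 4 discusses the results and their limits. The single-neuron estimates are proved in two appendices.

## 2. Adopted Model

### 2.1 Equations

We use the model of [2] with equal input and coupling amplitudes ($c=1$ there). In units of mV, ms and $\mu$A/cm², each neuron obeys

$$\dot V=I_s+I-120m^3h(V-50)-36n^4(V+77)-0.3(V+54.5),\tag{1}$$

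and $\dot z=a_z(1-z)-b_zz$ for $z=m,h,n$, where

$$a_m=\frac{0.1(V+40)}{1-e^{-(V+40)/10}},\qquad a_h=0.07e^{-(V+65)/20},\qquad a_n=\frac{0.01(V+55)}{1-e^{-(V+55)/10}},$$

$$b_m=4e^{-(V+65)/18},\qquad b_h=\frac1{1+e^{-(V+35)/10}},\qquad b_n=0.125e^{-(V+65)/80}.$$

A spike is an upward crossing of $V=0$. It reaches the other neuron as a pulse after the delay $\tau_d$. Neuron 1 also receives input pulses at the times $jT$, $0\le j<M$. A pulse arriving at time $r$ adds $A\alpha(t-r)$ to $I$, where

$$\alpha(t)=(t/\tau_s)e^{-t/\tau_s}\quad(t\ge0),\qquad \alpha(t)=0\quad(t<0).$$

Both neurons start at rest. We fix $\tau_s\ge0.05$ and $-6.75<I_s\le0$, so that $V>-77$ at all times.

Define the loop time $P$, the latency scale $\varepsilon$ and the dead time $L>\tau_s$ by

$$P=2\tau_d,\qquad \varepsilon=(2\tau_s/A)^{1/2},\qquad A\alpha(L)=1 .$$

Thus $L\sim\tau_s\ln A$. The symbols $O$ and $o$ refer to $A\to\infty$, and $c,C$ are positive constants independent of $A$.

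### 2.2 Response to a strong pulse

A strong pulse drives $(m,h,n)$ towards $(1,0,1)$. As its tail decays, the neuron follows a *release trajectory*. This is the solution with $I=e^{-t/\tau_s}$, $t\in\mathbb R$, constructed in Appendix A. We write $U(t)$ for its potential and assume the following.

**Condition (R).**

1. $U$ has exactly one zero $t_*$, and $U'(t_*)<0$.
2. The trajectory converges to a linearly stable rest state with potential $V_r<-20$.
3. $U(t)<V_r$ for some $t$.

In words, the neuron repolarizes once, undershoots and returns to rest.

**Proposition.** *Condition (R) holds for $0.05\le\tau_s\le0.1$ and $-6.3\le I_s\le-6$.*

The proof is in Appendix B. All results below are therefore unconditional in this range.

The current due to past pulses has the form $(I+wt)e^{-t/\tau_s}$, and a new pulse adds $A/\tau_s$ to $w$. We take $y=(V,m,h,n,I,w)$ as the state. Let $Y(t,y)$ be the state at time $L+t$ after a pulse arrives at $y$, if no other pulse follows. Let $Y_\infty(t)$ be the release trajectory, with $w=0$, and let $\mathcal K$ be a fixed bounded box of states.

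**Lemma 1.** *There is $t_H<t_*$ with the following properties.*

*(a) Uniformly for $t\ge t_H$ and $y\in\mathcal K$, we have $Y(t,y)\to Y_\infty(t)$ and*

$$|\partial_yY|\le\theta:=CA^{-\min(\tau_s/2,\,1)} .$$

*(b) The convergence also holds if the pulse finds $V,I,w\le CA$, with $L$ replaced by some $L'=L+O(1)$. If $I,w=o(A)$, then $L'=L+o(1)$.*

*(c) $V$ cannot cross zero downwards between the times $C/A$ and $L'+t_H$ after the pulse.*

The proof is in Appendix A. The velocity $\partial_tY$ converges too, since the vector field is smooth. In particular, $\partial_tY=o(1)$ when $t\to\infty$ with $A$.

**Lemma 2.** *Let a pulse arrive at time $0$ at $y\in\mathcal K$, with potential $V_0$.*

*(a) If $V_0\le-c$, it produces one spike, with latency $\varepsilon\sqrt{-V_0}+O(\varepsilon^2)$. The remainder is $O(\varepsilon^2)$ in $C^1(\mathcal K)$.*

*(b) If $V_0=O(\varepsilon)$ and $\dot V(0)\le-c$, then $V$ is strictly convex on $[0,\varepsilon]$, with minimum $\mu=V_0+O(\varepsilon^2)$. A spike occurs if and only if $\mu<0$, and its latency is $O(\varepsilon^{3/2})$. Variations on this interval obey $\delta V(t)=\delta V_0+O(\varepsilon)|\delta y|$.*

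*(c) If $V_0>C\varepsilon^2$ with $C$ large, it produces no spike.*

*Proof.* With $t=\varepsilon v$ we have $dV/dv=2v+O(\varepsilon)$, smoothly in $y$. The implicit function theorem gives (a). In (b), $\ddot V=(A/\tau_s)(1+O(\varepsilon))$, and the variational equation has bounded coefficients. In (c), $V$ can fall by only $O(1/A)$ before Lemma 1(c) applies. Lemma 1 and (R) exclude further spikes. ∎

These lemmas give a **dead-time rule**. Fix $\eta>0$.

- A pulse arriving more than $(1+\eta)L$ after the previous one fires the neuron, with latency $O(\varepsilon)$.
- A pulse arriving between $\eta L$ and $(1-\eta)L$ after the previous one does not fire it.
- There are no spontaneous spikes.

## 3. Results

Condition (R) is assumed throughout, and $A$ is sufficiently large.

### 3.1 Transient spike-train inputs

Fix the ratios $T/L>2$ and $P/L>2$. Let $q$ be the least positive integer such that $|qT-pP|\le L$ for some integer $p$. It exists by the pigeonhole principle, and $p$ is unique and positive. Consider the condition

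$$0<pP-qT<L.\tag{2}$$

We use the three-gap theorem [12]. Take $K\ge2$ distinct points $jT \bmod P$, $0\le j<K$. Let $j_\pm$ be the indices of the two neighbours of $0$, at distances $d_\pm$. Then the gaps between adjacent points, with their multiplicities, are

$$d_+\ \ (K-j_+),\qquad d_-\ \ (K-j_-),\qquad d_++d_-\ \ (j_++j_--K).\tag{3}$$

For $K=1$ the only gap is $P$.

**Theorem 1.** *Let $M$ be fixed and finite, and suppose that $M\le q$ or that (2) holds. Then $K=\min(M,q)$ spikes keep circulating after the last input. For any fixed number of round trips, the output ISIs equal the gaps (3) up to $O(\varepsilon)$.*

*Proof.* Label the $l$-th return of input $j$ to neuron 1 by $(j,l)$. Its nominal time is $jT+lP$. List the pulses with $0\le l\le p$ if $j+q<M$, and with all $l\ge0$ otherwise.

Suppose that two distinct listed pulses $(j,l)$ and $(j',l')$, with $j'\ge j$, lie within $L$ of each other. Since $P>L$ and $q$ is minimal, $j'-j\ge q$. Hence $j+q<M$, and so $l-l'\le p$. If $j'-j>q$, the separation is at least $(q+1)T-pP>T-L>L$, a contradiction. Therefore $j'=j+q$, $l=p$ and $l'=0$.

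The only close encounters are thus the arrivals of $(j,p)$ at a time $pP-qT$ after input $j+q$. All other separations exceed $(1+\eta)L$ for some $\eta>0$.

Apply the dead-time rule in temporal order. These pulses $(j,p)$ fail, every other listed pulse fires neuron 1, and neuron 2 transmits every spike. Each passage adds an error $O(\varepsilon)$. The survivors come from the last $K$ inputs, whose positions modulo $P$ are a rotation of the points used in (3). ∎

### 3.2 Sequential spike-train inputs

#### 3.2.1 The regular response

**Theorem 2.** *Under the assumptions of §3.1, let $M=\infty$ and let (2) hold. Neuron 1 fires exactly at the times*

$$jT+lP+O(\varepsilon),\qquad j\ge0,\quad 0\le l<p,$$

*with an error uniform in $j$. After a transient, its ISIs equal the gaps of the $p$ points $lP \bmod T$, up to $O(\varepsilon)$.*

*Proof.* The proof of Theorem 1 applies. Every spike now lives for $p$ round trips, so the errors do not accumulate. ∎

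For $M\ge q$, the transient and sequential laws are thus exchanged by $(T,P,q)\leftrightarrow(P,T,p)$.

#### 3.2.2 The chaotic response

Put $\varphi(t)=\sqrt{-U(t)}$ for $t>t_*$, and $\varphi_r=\sqrt{-V_r}$. By (R), $\varphi$ attains a maximum $\varphi_{\max}>\varphi_r$. Choose $s$ such that

$$\varphi'(s)>0,\qquad J:=\varphi(s)-\varphi_r>0,\qquad \varphi_{\max}-\varphi(s)<J/4 .$$

Such $s$ form an open set. It is nonempty by the mean value theorem, applied just before the first global maximum.

Fix an integer $k>1+1/\tau_s$ and a number $\rho\in(1/4,1)$, and set

$$P=2L+t_*+s,\qquad T=kP+\varepsilon\left[(2k-1)\varphi_r+\varphi(s)+\rho J\right].\tag{4}$$

All estimates are locally uniform in $(s,\rho)$. For each large $A$, the result therefore covers an open set of $(\tau_d,T)$.

**Theorem 3.** *Let (4) hold, and put $\lambda=(1+\rho)\,\varepsilon\varphi'(s)/T>0$.*

*(i) For every finite $M\ge1$, the output ISI converges to a constant $P+2\varepsilon\varphi_r+o(\varepsilon)$, independent of $M$.*

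*(ii) For $M=\infty$, after a transient, neuron 1 emits $k$ regular spikes and $\sigma_j\in\{0,1\}$ extra spikes in the $j$-th input period. An extra spike splits an ISI of length $P+O(\varepsilon)$ into parts $L+t_*+o(1)$ and $L+s+o(1)$. Extra spikes occur in a fraction $\rho+o(1)$ of the periods.*

*(iii) After the transient in (ii), advance by $\vartheta$ the last regular pulse that reaches neuron 1 before some input. Let $\vartheta$ range over any sufficiently small interval around $0$. Then:*

- *different $\vartheta$ give different sequences $(\sigma_j)$;*
- *at least $e^{(1-o(1))\lambda NT}$ different words of length $N$ occur, for all large $N$;*
- *for all but countably many $\vartheta$, the ISI sequence is not eventually periodic, and the $\vartheta$-derivative of the regular firing times grows at an exponential rate of at least $(1-o(1))\lambda$.*

Part (iii) bounds both the largest Lyapunov exponent and the entropy of the spike trains from below by $(1-o(1))\lambda$.

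*Proof.* The first input launches a circulating spike, which we call regular. Let $r_i$ be its arrival times at neuron 1, with $r_0=0$. Let $\ell_i$ and $\ell_i'$ be its latencies in neurons 1 and 2. Then $r_{i+1}=r_i+P+\ell_i+\ell_i'$, and the lag $u_j=jT-r_{jk}$ of input $j$ satisfies

$$u_{j+1}=u_j+T-kP-\sum_{i=jk}^{jk+k-1}(\ell_i+\ell_i').\tag{5}$$

Call an interval between arrivals *long* if it is $P+O(\varepsilon)$. A single pulse after a long interval has latency $\varepsilon\varphi_r+o(\varepsilon)$. Our choice of $k$ gives

$$\theta^{k-1}=o(\varepsilon).\tag{6}$$

**Step 1: a common dead time.** By Lemma 1, the map $y\mapsto Y(P-L,y)$ has a fixed point $y^*$ near rest. The potential of $Y(u-L,y^*)$ vanishes at some $u_*=L+t_*+o(1)$. Put $z_j=(u_j-u_*)/\varepsilon$.

In each neuron, the regular arrival number $jk$ is preceded by $k-1$ long intervals. By Lemma 1 and (6), it finds the neuron within $O(\varepsilon)$ of $y^*$. The pulse contracts this difference by the factor $\theta$. Consequently, for bounded $z$, either neuron has the potential

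$$V=\varepsilon\,U'(t_*)\,(z+o(1))\tag{7}$$

at the time $u_*+\varepsilon z$ after that arrival.

**Step 2: approach from rest.** Suppose that $u_j\ge0$ and $z_j<-J$. Then input $j$ creates no extra spike, by Lemmas 1(c) and 2(c). If it arrives during the latency $\ell_{jk}$, it can only shorten that latency to leading order.

By Lemma 1(b), the next regular pulse finds neuron 1 at $U(t)+o(1)$ for some $t\ge s-o(1)$. Its latency is therefore at most $\varepsilon\varphi_{\max}+o(\varepsilon)$. The other $2k-1$ latencies in (5) are at most $\varepsilon\varphi_r+o(\varepsilon)$. Hence

$$C\varepsilon\ \ge\ u_{j+1}-u_j\ \ge\ \varepsilon\left[(\rho-\tfrac14)J-o(1)\right]>0 .$$

Starting from $u_0=0$, the lag reaches the range $-C\le z_j<-J$ in finitely many steps.

**Step 3: trapping.** Let $-C\le z_j\le J$. By (7) and Lemma 2(b), $\sigma_j=1$ if $z_j$ exceeds a quantity $o(1)$, and $\sigma_j=0$ if $-z_j$ does.

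An extra spike has latency $O(\varepsilon^{3/2})$, whereas the preceding regular spike had latency $\varepsilon\varphi_r+o(\varepsilon)$. At neuron 2 the two pulses are therefore separated by

$$u_*+\varepsilon\,(z_j-\varphi_r+o(1)).$$

Now $J<\sqrt{77}-\varphi_r<\varphi_r$. By (7) and Lemma 2(c), the extra pulse does not fire neuron 2. Only one spike ever circulates.

The extra pulse does restart the release of neuron 2. The next regular pulse comes $L+s+o(1)$ after it, so

$$\ell'_{jk+1}=\varepsilon(\varphi_r+\sigma_jJ)+o(\varepsilon).$$

Input $j$ restarts the release of neuron 1 whether or not it causes a spike, so $\ell_{jk+1}=\varepsilon\varphi(s)+o(\varepsilon)$. Equation (5) becomes

$$z_{j+1}=z_j+J(\rho-\sigma_j)+o(1).\tag{8}$$

The orbit thus enters a compact subinterval of $(-J,J)$ and stays there. Summing (8) over $N$ periods gives

$$\sum\sigma_j=(\rho+o(1))N+O(1).\tag{9}$$

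This proves (ii).

For finite $M$, all intervals after the last input are eventually long. The states found by the circulating spike in the two neurons then evolve by a fixed map. By Lemmas 1(a) and 2(a), its Lipschitz constant near rest is $O(\varepsilon+\theta)$. The contraction principle proves (i).

**Step 4: expansion.** Let $\delta$ denote $d/d\vartheta$ along an orbit without tangencies. Define

- $X_j=\delta u_j=-\delta r_{jk}$;
- $\beta_j$, the derivative of the time of the extra spike, or zero if $\sigma_j=0$;
- $e_j$, the sum over both neurons of $|\delta y|$ just before the regular arrival $jk$;
- $B_j=|X_j|+|\beta_j|+e_j$.

Initially $X_j=1$ and $e_j=o(1)$, since the perturbed intervals are long. Between successive arrivals at a neuron, Lemma 1 gives

$$\delta y_{\rm new}=\partial_tY\,\delta(\text{interval})+O(\theta)|\delta y_{\rm old}|.\tag{10}$$

By Lemma 2(a), each regular latency has derivative $O(\varepsilon)|\delta y|$. So every regular arrival time in period $j$ has derivative $-X_j+O(\varepsilon)B_j$.

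The last $k-1$ intervals of the period are long. Their derivatives are $O(\varepsilon)B_j$, and $\partial_tY=o(1)$ at their ends. Equations (10) and (6) give

$$e_{j+1}=o(\varepsilon)B_j .\tag{11}$$

We next differentiate the latencies in (5).

- The first pair contributes $O(\varepsilon)e_j$.
- For $\ell_{jk+1}$, the interval since the input has derivative $-X_j+O(\varepsilon)B_j$. Hence $\delta\ell_{jk+1}=-\varepsilon\varphi'(s)X_j+o(\varepsilon)B_j$.
- If $\sigma_j=1$, then in the same way $\delta\ell'_{jk+1}=-\varepsilon\varphi'(s)(X_j+\beta_j)+o(\varepsilon)B_j$.
- All remaining latencies follow long intervals and contribute $o(\varepsilon)B_j$.

Therefore

$$X_{j+1}=X_j+\varepsilon\varphi'(s)\left[X_j+\sigma_j(X_j+\beta_j)\right]+O(\varepsilon)e_j+o(\varepsilon)B_j.\tag{12}$$

Assume inductively that $X_j>0$ and $e_j=o(1)X_j$. By (10) and Lemma 2(b), the potential of neuron 1 satisfies

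$$\delta V(t)=(U'(t_*)+o(1))X_j<0\qquad(jT\le t\le jT+\varepsilon).\tag{13}$$

At an extra spike, $\beta_j=-\delta V/\dot V>0$. This quantity is unbounded near a tangency, but its sign favours expansion. Equation (12) now gives

$$X_{j+1}\ge\left\{1+\varepsilon\left[(1+\sigma_j)\varphi'(s)-o(1)\right]\right\}X_j+c\,\varepsilon\beta_j .\tag{14}$$

By (11) and (14), $e_{j+1}=o(1)X_{j+1}$, with a bound independent of $j$. This closes the induction. Combining (9) and (14), after $N$ periods we have

$$X\ge c\,e^{(1-o(1))\lambda NT}.\tag{15}$$

**Step 5: counting.** The values of $\vartheta$ that give a prescribed initial word of $\sigma$'s form an interval. Indeed, suppose this holds for one word. On its interval the next minimum $\mu$ is continuous, and it is strictly decreasing by (13). The next symbol therefore cuts the interval in at most one place.

On the interval of a word of length $N$, the lag $u$ has slope at least (15) and stays in a range of length $2J\varepsilon$. The interval thus has length at most $C\varepsilon e^{-(1-o(1))\lambda NT}$.

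This proves the bound on the number of words. It also shows that each infinite sequence comes from at most one $\vartheta$. There are countably many eventually periodic sequences, and at most one tangency for each word. Together with (15), this proves (iii). ∎

## 4. Conclusion and Discussion

For strong synapses we have derived the output ISIs of the HH pair. Within their hypotheses, Theorems 1 and 2 reduce the list of candidates in eq. (17) of [2] to at most three values with known multiplicities. They also cover sequential inputs.

Theorem 3 shows that the two types of input can give qualitatively different outputs at identical parameters. Every finite train ends in periodic firing, while the infinite train gives chaos. The extra spike is never transmitted, but its afterhyperpolarization delays the circulating spike and so keeps the lag near the edge of the dead time. Because the regular pulse arrives while the potential is still falling, the same mechanism amplifies timing errors. The chaos occupies an open parameter set and is reached from rest.

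The three-gap laws can be compared with the published data, although the amplitude $A=40$ of [2] is outside our proof. For $T=20$ and $\tau_d=50$, the loop time with latencies is about $104.1$. Any effective dead time between $4.1$ and $10$ gives $(q,p)=(5,1)$.

| $M$ | Three-gap laws | Reported in [2] |
|---|---|---|
| 3 | 20, 64.1 | 19.6, 20.0, 64.54 |
| 4 | 20, 44.1 | 18.7, 19.8, 20.0, 45.6 |
| 5 and 10 | 20, 24.1 | 19.9, 20.0, 24.2 |
| $\infty$ | 20 | 20 |

The results have three limits.

1. We have not computed how large $A$ must be. The limit involves depolarizations far beyond the physiological range, and the bound $\lambda$ is small.
2. We have not proved (R) for the values $\tau_s=2$, $I_s=0$ used in [2]. For those values the theorems are conditional on (R).
3. We do not decide whether the particular response at $c=0.95$, $\tau_d=13.75$ in [2] is chaotic.

## Appendix A. Proof of Lemma 1

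Put $x=V+77$, $g=120m^3h$, $G=36n^4+0.3$ and $b_0=I_s+6.75$. Then

$$\dot x=I+b_0+g(127-x)-Gx.\tag{A1}$$

For $x\ge0$ we have $a_m,a_n\ge cx$, and these two rates have bounded derivatives. The functions $b_m,b_n,a_h,1-b_h$ and their derivatives are bounded by $Ce^{-x/80}$.

**Contraction at high current.** Suppose that $I\ge I_H$ and $|\dot I/I|\le20$ on an interval, and that $x\le CI$ initially. Here $I_H\ge2800$ is a large constant.

Since $\dot x\ge I-157x$, we have $x\ge cI$ after one time unit. After another, $1-m$ and $1-n$ are at most $Ce^{-cI}$. Then $G\ge35$, so $(x/I)^{\cdot}\le C-15x/I$, and $x\le CI$ persists.

Compare two such solutions whose currents agree within a factor 2. Let $\delta$ now denote their difference, and put

$$\Delta=|\delta m|+|\delta h|+|\delta n|,\qquad D=|\delta x|/I .$$

Subtracting the equations gives, for upper derivatives,

$$\dot D\le-15D+C\Delta+|\delta I|/I,\qquad \dot\Delta\le-\tfrac34\Delta+CIe^{-cI}D .$$

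Choose $\kappa$ small and then $I_H$ large. The quantity $W=\Delta+\kappa D$ then obeys

$$\dot W\le-W/2+|\delta I|/I.\tag{A2}$$

Fix $t_H<t_*$ so that $e^{-t_H/\tau_s}\ge2I_H$.

**The release trajectory.** Take $I=e^{-t/\tau_s}$ and start at $t=-j$ from $x=I$, $m=n=1$, $h=0$. By (A2), these solutions form a Cauchy sequence on compact time intervals as $j\to\infty$. Their limit is the release trajectory. Its construction does not use (R). As $t\to-\infty$, it satisfies $(m,h,n)\to(1,0,1)$ and, by (A1),

$$x/I\to(36.3-1/\tau_s)^{-1}.\tag{A3}$$

**Convergence.** After the pulse, $I=(I_0+w_0t)e^{-t/\tau_s}$, with $I_0\le CA$ and $A/\tau_s\le w_0\le CA$. Define $L'$ as the last time at which $I=1$. It has the properties stated in (b).

The high-current estimates apply on $[1,L'+t_H]$. Moreover, $I(L'+t)e^{t/\tau_s}\to1$ on bounded ranges of $t$. Apply (A2) on $[L'-R,L'+t_H]$, and let first $A$ and then $R$ tend to infinity. This gives convergence at $t=t_H$.

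By (R), $Y_\infty$ tends to a linearly stable equilibrium. Nearby orbits therefore stay uniformly close to it for all later times, and the derivative of the flow along them is uniformly bounded. This proves (b) and the convergence in (a).

At $V=0$, equation (1) gives $\dot V\ge I-2796$. This proves (c).

**Dependence on $y$.** Let $y\in\mathcal K$ and $0\le t\le3$. Then $cAt^2\le x\le C(1+At^2)$. Integrating the gate equations over $[t/2,t]$ gives $1-m,\,1-n\le Ce^{-cAt^3}$. Hence

$$\dot\Delta\le Ce^{-cAt^3}|\delta x|,\qquad |\delta x|\le C|\delta y|+C(1+At^3)\sup_{[0,3]}\Delta .$$

Since $\int_0^3(1+At^3)e^{-cAt^3}dt=O(A^{-1/3})$, it follows that $W(3)\le C|\delta y|$.

For $t\ge3$ we have $|\delta I|/I\le C|\delta y|/A$. Thus (A2) gives

$$W(L+t_H)\le C(e^{-L/2}+A^{-1})|\delta y| .$$

At that time $\delta I$ and $\delta w$ are $O(|\delta y|/A)$. Finally $e^{-L}\le A^{-\tau_s}$, and the later flow has bounded derivative. This proves (a). ∎

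## Appendix B. Proof of the Proposition

Here $0.45\le b_0\le0.75$ and $10\le1/\tau_s\le20$. For $x\ge0$ we have $a_h\le0.128$ and $b_n\le0.146$, so $\dot G\ge-0.584G$.

**The first zero.** As long as $V\ge0$, the gate equations preserve $n>0.9$ and $h<0.003$. Hence $G>23$ and $g\le0.36$.

Put $Z=(G-8)x-I$. By (A3), it is positive for very negative $t$. Suppose that $G\ge13$, and that $g\le0.36$ or $x\le127$. Then at $Z=0$,

$$\dot Z=\dot Gx+(G-8)(\dot x+x/\tau_s)\ge x\,[1.64(G-8)-0.584G]>0 .$$

Under these conditions $Z$ stays nonnegative, which gives

$$\dot x\le-8x+0.75+g(127-x).\tag{B1}$$

In particular $\dot x\le-7x\le-539$ while $x\ge77$. So $U$ reaches zero transversally. Shift time so that this first happens at $t=0$. Then

$$1-n(0)\le\frac1{539}\int_0^\infty b_n\,dV<0.01,\qquad h(0)\le\frac1{539}\int_0^\infty a_h\,dV<0.0002,$$

and $I(0)\le28.3\cdot77<2200$. For $t\ge0$ it follows that

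$$I\le2200e^{-10t},\qquad G\ge34.5e^{-0.584t},\qquad g\le15.5\max(t,0.3)\,m^3.\tag{B2}$$

On $[0,0.3]$ we thus have $g\le4.65$ and $G\ge28.95$. By (B1), $x$ cannot return to $77$ there. Comparison in (A1) gives $x\le17.6+94e^{-10t}$, so $x(0.3)<32$.

**Repolarization.** Suppose that $x\le x_0$ and $m\le m_0$ at time $t_a\ge0.3$. For $t_b>t_a$, define

$$\bar g=15.5\,t_bm_0^3,\qquad \Gamma=\bar g+34.5e^{-0.584t_b},\qquad \bar x=\frac{2200e^{-10t_a}+0.75+127\bar g}{\Gamma}.$$

Let $\gamma=a_m+b_m$ and $m_\infty=a_m/\gamma$, evaluated at $x=x_0$. If $\bar x<x_0$ and $m_\infty<m_0$, then (A1), (B2) and the monotonicity of $a_m,b_m$ preserve both bounds on $[t_a,t_b]$. They also give

$$x(t_b)\le\bar x+(x_0-\bar x)e^{-\Gamma(t_b-t_a)},\qquad m(t_b)\le m_\infty+(m_0-m_\infty)e^{-\gamma(t_b-t_a)} .$$

We apply this seven times. In the table, $\gamma$ is rounded down and the other computed entries are rounded up.

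| $t_a$ | $t_b$ | $x_0$ | $m_0$ | $\bar x$ | $m_\infty$ | $\gamma$ | $x(t_b)\le$ | $m(t_b)\le$ |
|---|---|---|---|---|---|---|---|---|
| 0.3 | 0.45 | 32 | 1 | 29.8 | 0.3693 | 2.087 | 32 | 0.84 |
| 0.45 | 0.7 | 32 | 0.84 | 28.7 | 0.3693 | 2.087 | 32 | 0.65 |
| 0.7 | 1 | 32 | 0.65 | 23.2 | 0.3693 | 2.087 | 24 | 0.52 |
| 1 | 1.4 | 24 | 0.52 | 21.3 | 0.1917 | 2.540 | 22 | 0.32 |
| 1.4 | 2 | 22 | 0.32 | 11.1 | 0.1581 | 2.725 | 12 | 0.19 |
| 2 | 3 | 12 | 0.19 | 6.6 | 0.0530 | 4.223 | 7 | 0.06 |
| 3 | 4 | 7 | 0.06 | 0.74 | 0.0290 | 5.437 | 1 | 0.03 |

For $t\ge4$ the region $x\le5$, $m\le0.03$ is invariant. Indeed, at $x=5$ we have $m_\infty<0.023$ and

$$\dot x\le I+0.75+120(0.03)^3\cdot122-1.5<0 .$$

This proves (R1).

**Return to rest.** At $x=5$ the steady value of $n$ is below $0.22$. The trajectory therefore enters the invariant box $0\le x\le5$, $m\le0.023$, $n\le0.22$. In this box the Jacobian obeys the following bounds.

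| Equation | Diagonal entry | Moduli of the other entries |
|---|---|---|
| $x$ | $\le-0.3$ | $\le24.2,\ 0.19,\ 7.7$ (for $m,h,n$) |
| $m$ | $\le-5.9$ | $\le0.02$ (for $x$) |
| $h$ | $\le-0.099$ | $\le0.0064$ (for $x$) |
| $n$ | $\le-0.163$ | $\le0.0029$ (for $x$) |

With the weights $(1,\,0.004,\,0.07,\,0.018)$ for $(x,m,h,n)$, every row is strictly diagonally dominant. The flow thus contracts the corresponding weighted maximum norm. For $I=0$ the box contains a unique, linearly stable equilibrium, with $V_r\le-72$. Since $I\to0$, the release trajectory converges to it. This proves (R2).

At this equilibrium,

$$x\ge\frac{0.45}{0.3+36(0.22)^4}>1.1 ,$$

whereas $x(4)\le1$. This proves (R3). ∎
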